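\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\pu}{\pi_{\mathrm u}}
\newcommand{\lc}{\vec\chi}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}

\title{An Erd\H{o}s--Stone theorem for uniform Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $3$-graph $F$, let $\lc(F)$ be the least $q$ such that, in some ordering of the vertices, the link of every vertex among the later ones is $q$-colorable. We prove that there is a constant $c>0$ such that every $3$-graph $F$ on $t\ge 1/c$ vertices with $\lc(F)\ge(1-c)t$ has uniform Tur\'an density exactly $1-1/(\lc(F)-1)$. We also determine the extremal palettes. A linear lower bound on $\lc(F)$ is necessary. As a consequence, the uniform Tur\'an density of an arbitrary $n$-vertex $3$-graph is given by this formula once $n/c$ universal vertices have been added. The case of complete $3$-graphs is a recent theorem of Lin and Zhou, whose asymptotic stability theorem is our starting point.
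\end{abstract}

\maketitle

\section{Introduction}

The \emph{Tur\'an density} $\pi(F)$ of a $k$-uniform hypergraph (or $k$-graph) $F$ is the limit, as $n\to\infty$, of the largest edge density of an $n$-vertex $k$-graph without a copy of $F$. For graphs, the theorem of Erd\H{o}s, Stone, and Simonovits \cite{ESi,ESt} expresses it through a coloring parameter:
\[
\pi(F)=1-\frac1{\chi(F)-1}.
\]
Nothing comparable is known for $3$-graphs, where even $\pi(K_t^{(3)})$ is open for every $t\ge4$.

Erd\H{o}s and S\'os \cite{ESo} proposed to restrict the problem to hosts whose edges are spread over all large vertex sets. An $n$-vertex $3$-graph is \emph{$(d,\eta)$-dense} if every vertex set $X$ spans at least $d\binom{|X|}3-\eta n^3$ edges. The \emph{uniform Tur\'an density} $\pu(\cF)$ of a family $\cF$ is the supremum of those $d$ for which arbitrarily large $(d,\eta)$-dense $3$-graphs avoiding all members of $\cF$ exist for every $\eta>0$. We write $\pu(F)$ for $\pu(\{F\})$.

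The two original questions of Erd\H{o}s and S\'os have been answered. Glebov, Kr\'al', and Volec \cite{GKV} and Reiher, R\"odl, and Schacht \cite{RRS18} showed that $\pu(K_4^{(3)-})=1/4$. Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu \cite{KKLLSW} and Buci\'c \cite{B} showed that $\pu(K_4^{(3)})=1/2$. Lamaison and Wu \cite{LW} determined the densities of large stars. Very recently, Lin and Zhou \cite{LZ} proved that $\pu(K_t^{(3)})=1-1/(t-2)$ for all large $t$, which answers a question of Reiher, R\"odl, and Schacht for these $t$. See \cite{R} for a survey of the earlier work.

The set of all possible values, on the other hand, is complicated. King, Piga, Sales, and Sch\"ulke \cite{KPSS} showed that every palette Lagrangian is the uniform Tur\'an density of a finite family, so irrational values occur. Li, Liu, and Pikhurko \cite{LLP} showed that infinite families realize a whole interval. So no formula as simple as the one for graphs can hold in general. We show that such a formula does hold for all $3$-graphs whose chromatic parameter is large relative to their order.

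Given an ordering $\prec$ of the vertices of a $3$-graph $F$, the \emph{forward link} of a vertex $v$ is the graph $F_v^\prec$ on $\{w:v\prec w\}$ whose edges are the pairs $ww'$ with $vww'\in E(F)$. Put
\[
\lc(F)=\min_\prec\ \max_{v\in V(F)}\ \chi(F_v^\prec).
\]
Thus $\lc(F)\le t-1$ if $F$ has $t$ vertices, with equality for $K_t^{(3)}$. R\"odl's construction \cite{Ro}, in the form used for cliques in \cite{RRS16}, gives $\pu(F)\ge1-1/(\lc(F)-1)$. Our main result is a matching upper bound.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that every $3$-graph $F$ on $t\ge1/c$ vertices with $\lc(F)\ge(1-c)t$ satisfies
\[
\pu(F)=1-\frac1{\lc(F)-1}.
\]
\end{theorem}

The hypothesis has the right order of magnitude. Take the star consisting of all triples through one of $t$ vertices, and add all triples inside a set of $n$ of its leaves, where $2\le n\le t/3$. The resulting $3$-graph has $\lc=n$. Its uniform Tur\'an density exceeds $1-3/(t-2)$ by the lower bound for stars in \cite{RRS18}, so the formula fails for it.

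Every $3$-graph can be brought into the range of Theorem~\ref{thm:main}. Let $G\vee K_m$ be obtained from $G$ by adding $m$ vertices and all triples that contain at least one of them.

\begin{cor}\label{cor:join}
For every $3$-graph $G$ on $n\ge1$ vertices and every $m\ge n/c$,
\[
\pu(G\vee K_m)=1-\frac1{m+\lc(G)-1}.
\]
\end{cor}

This gives the exact density of $2^{\Omega(t^3)}$ different $3$-graphs on $t$ vertices, none of which is contained in a blow-up of a smaller $3$-graph. For example, $K_t^{(3)}$ minus an edge has density $1-1/(t-3)$ for large $t$. As far as we know, even this case is new.

We also determine the largest possible densities of families of a given order. In this range families produce no values beyond those of single $3$-graphs; whether they do in general is asked in \cite{KPSS}.

\begin{cor}\label{cor:spectrum}
Let $t\ge1/c$. A number $d\ge1-\frac1{(1-c)t}$ is the uniform Tur\'an density of a non-empty family of $t$-vertex $3$-graphs if and only if $d=1-1/q$ for an integer $q$ with $(1-c)t\le q\le t-2$. Each of these values is attained by a single $3$-graph.
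\end{cor}

The proof uses the asymptotic stability theorem for cliques from \cite{LZ} as a black box. For this reason $c$ is extremely small, and we obtain nothing about small cliques such as $K_5^{(3)}$.

\section{Palettes}\label{sec:palettes}

In this section we state the main technical result. We follow the terminology of \cite{KPSS}.

\begin{dfn}
A \emph{palette} is a set $P\subseteq C^3$ of \emph{patterns}, where $C$ is a finite set of \emph{colors}. It \emph{paints} a $3$-graph $F$ if there are an ordering $\prec$ of $V(F)$ and a coloring $\phi$ of the pairs of vertices such that $(\phi(uv),\phi(uw),\phi(vw))\in P$ for every edge $uvw$ with $u\prec v\prec w$. Otherwise $P$ is \emph{$F$-deficient}.
\end{dfn}

A \emph{weighted palette} $(P,\mu)$ carries in addition a probability measure $\mu$ that is positive on every color. Its \emph{density} is $\mu^3(P)$. Two operations change neither the density nor the set of painted $3$-graphs. One is \emph{reversal}, which replaces each pattern $(x,y,z)$ by $(z,y,x)$. The other is \emph{splitting}, which replaces a color by several copies that share its weight.

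Coloring the pairs of a large ordered set independently according to $\mu$ shows that $\pu(\cF)\ge\mu^3(P)$ whenever $P$ paints no member of $\cF$. Lamaison proved a converse.

\begin{theorem}[{\cite[Theorem 1.1]{L}}]\label{thm:lamaison}
For every $3$-graph $F$, the supremum of the densities of $F$-deficient weighted palettes equals $\pu(F)$.
\end{theorem}

Call a weighted palette \emph{$q$-standard} if its colors can be partitioned into $q$ classes of weight $1/q$ so that $(x,y,z)$ is a pattern exactly when $x$ and $y$ lie in different classes. Such a palette has density $1-1/q$. Painting with it amounts to properly $q$-coloring each forward link, so
\begin{equation}\label{eq:standard}
\text{a $q$-standard palette paints $F$ if and only if $\lc(F)\le q$.}
\end{equation}

\begin{theorem}\label{thm:tech}
There is a constant $c_0>0$ with the following property. Let $t\ge1/c_0$ and $(1-c_0)t\le q\le t-2$ be integers, and let $F$ be a $3$-graph on $t$ vertices with $\lc(F)\le q+1$. Then every $F$-deficient weighted palette has density at most $1-1/q$. If equality holds, then the palette or its reverse is $q$-standard.
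\end{theorem}

We use the following theorem of Lin and Zhou.

\begin{theorem}[{\cite[Theorem 1.5]{LZ}}]\label{thm:LZ}
For every $\eps>0$ there are $\eps'>0$ and $t_1$ such that the following holds for $t\ge t_1$. Let $(P,\mu)$ be a $K_t^{(3)}$-deficient weighted palette of density at least $1-(1+\eps')/(t-2)$. Then, after splitting colors and possibly reversing, there is a $(t-2)$-standard palette $(P_0,\mu)$ with $\mu^3(P\triangle P_0)\le\eps/(t-2)$.
\end{theorem}

For cliques, Lin and Zhou remove the error term by combining the random ordering proof of Tur\'an's theorem, due to Caro \cite{C} and Wei \cite{W}, with local lemmata. We follow this general plan, but a general $F$ poses a new difficulty. Its forward links may have linearly many more vertices than there are usable colors. We must then give a single color to a whole independent set of a link. One such choice can affect $\Omega(t^2)$ triples, which is too many for a local lemma. Some of these triples go wrong, and each repair consumes a spare color.

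We therefore prove a self-correcting form of the Caro--Wei bound. It provides $q+s$ compatible colors, where the surplus $s$ is at least a constant multiple of their total defect. We then show that fewer than $s$ repairs are needed at each vertex.

\subsection*{Organization}
Section~\ref{sec:local} contains two local lemmata. In Section~\ref{sec:pool} we find the compatible colors, and in Section~\ref{sec:paint} we use them to paint $F$. Section~\ref{sec:main} deduces Theorem~\ref{thm:tech} and the results of the introduction.

\section{Two local lemmata}\label{sec:local}

The first lemma is a version of \cite[Lemma 2.3]{LZ} (see also \cite{HS}) in which the terms may depend on arbitrarily many variables. The proof is the same, and we include it for completeness.

Let $(\xi_v)_{v\in V}$ be finitely many independent random variables. A \emph{term} is a non-negative function $g$ of the variables indexed by a set $I(g)\subseteq V$, and we put $\|g\|=2^{|I(g)|}\EE g$. Let $X_1,\dots,X_m$ be finite sums of terms. The \emph{load} of $X_j$ is the sum of $\|g\|$ over its terms. The \emph{load} of $\xi_v$ is the sum of $\|g\|$ over all terms of $X_1,\dots,X_m$ with $v\in I(g)$.

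\begin{lemma}\label{lem:weighted}
If all loads are at most $1/2$, then with positive probability $X_j<1$ for all $j$.
\end{lemma}

\begin{proof}
Take $V$ disjoint from $[m]$, and put $I^+(g)=I(g)\cup\{j\}$ for a term $g$ of $X_j$. For $Y\subseteq V\cup[m]$, let $X_j(Y)$ be the sum of the terms of $X_j$ with $I^+(g)\subseteq Y$, and let $\Phi(Y)=\prod_j\max\{0,1-X_j(Y)\}$. We prove by induction on $|Y|$ that $\EE\Phi(Y)\ge\frac12\EE\Phi(Y\setminus\{x\})$ for all $x\in Y$. Changing one factor at a time gives
\[
\Phi(Y\setminus\{x\})-\Phi(Y)\le\sum_{g:\ x\in I^+(g)\subseteq Y}g\,\Phi(Y\setminus I^+(g)).
\]
The two factors of each summand are independent. By induction, the second has expectation at most $2^{|I(g)|}\EE\Phi(Y\setminus\{x\})$. The bound on the load of $x$ completes the induction step. Hence $\EE\Phi(V\cup[m])>0$.
\end{proof}

To avoid an event with this lemma, we take its indicator as one of the sums.

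For the second lemma, consider finitely many independent uniformly random injections. Each maps a set of \emph{positions} into a set of \emph{slots}, and all these sets are disjoint. Every slot independently draws a \emph{label} from its own finitely supported distribution. An \emph{elementary event} prescribes the slots of at most three positions and the labels of these slots.

\begin{lemma}\label{lem:injections}
Consider a family of elementary events. Suppose that for each position and each slot, the events involving it have total probability less than $1/24$. Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
By a small perturbation that keeps the supports, we may assume that the label probabilities are rational. Then each label is determined by a uniformly random injection from a one-point set. By the extension of the theorem of Lu and Sz\'ekely \cite{LS} to several injections \cite[Theorem 2.2]{KSV}, joining events that share a position or a slot gives a negative dependency graph. Each neighborhood in it has total probability less than $1/4$. So the lopsided local lemma \cite{ESp} applies, with the weight of an event equal to twice its probability.
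\end{proof}

\section{Pools of compatible colors}\label{sec:pool}

In this section and the next we fix $\theta=10^{-27}$ and constants
\[
1/t\le c_0\ll\eps\ll\eta\ll\theta .
\]
The constants implicit in $O(\cdot)$ are absolute; they may depend on $\theta$ but not on $\eta$. Let $(1-c_0)t\le q\le t-2$, and let $(P,\mu)$ be a weighted palette. Write $B=C^3\setminus P$ and $\delta=\mu^3(B)$. Let $d_i(x)$ be the probability that a random triple lies in $B$, given that its $i$th entry is $x$. We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\delta\le1/q$, and $d_1(x)+d_2(x)+d_3(x)=3\delta$ for every color $x$.
\item\label{A2} $\mu^3(P\triangle P_0)\le\eps/(t-2)$ for a $(t-2)$-standard palette $(P_0,\mu)$.
\end{enumerate}

Put $b(x,y)=\mu\{z:(x,y,z)\in B\}$. The ordered pair $(x,y)$ is \emph{blocked} if $b(x,y)>1/2$, and \emph{open} otherwise. Two colors \emph{clash} if they are blocked in at least one order. Let $\gamma(x)$ be the measure of the colors that clash with $x$. Let $B^*$ consist of all permutations of members of $B$, and put $b^*(x,y)=\mu\{z:(x,y,z)\in B^*\}$. By \ref{A1}, every color $x$ satisfies
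\begin{equation}\label{eq:degree}
\gamma(x)\le\frac7t\qquad\text{and}\qquad\int b^*(x,y)\,d\mu(y)\le\frac7t.
\end{equation}

Let $\rho=\min\{b,1-b\}$ and $\sigma=\int\rho\,d\mu^2$. Let $\alpha$ be the probability that two random colors are blocked in exactly one order. The quantity
\[
\tau=(\sigma+\alpha)t^2
\]
vanishes precisely when membership in $P$ is a symmetric condition on the first two colors. By \ref{A2}, the function $b$ is within $L^1$-distance $\eps/(t-2)$ of a symmetric $\{0,1\}$-valued function of mean $1/(t-2)$. Hence
\begin{equation}\label{eq:tau}
\tau\le10\eps t\qquad\text{and}\qquad\delta-\sigma\ge\frac2{3t}.
\end{equation}

We also need that $\gamma$ rarely exceeds $\delta$ by much:
\begin{equation}\label{eq:excess}
\int\max\{0,\gamma(x)-\delta\}\,d\mu(x)\le4\tau/t^2.
\end{equation}
To see this, let $\alpha(x)$ be the measure of the colors blocked with $x$ in exactly one order. The indicator of being blocked differs from $b$ by $\rho$, so
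\[
2\gamma(x)\le d_1(x)+d_2(x)+\int\big(\rho(x,y)+\rho(y,x)\big)\,d\mu(y)+\alpha(x).
\]
Let $g(x)$ be the measure of the blocked pairs $(y,y')$ with $(y,y',x)\in P$. Then $d_3(x)\ge\delta-\sigma-g(x)$, so \ref{A1} gives $d_1(x)+d_2(x)\le2\delta+\sigma+g(x)$. Since $\int g\,d\mu\le\sigma$, we obtain \eqref{eq:excess}.

\begin{dfn}
A \emph{pool} consists of the following data.
\begin{itemize}
\item A finite set $A$ of \emph{points}. Each point $a$ has a color and an integer \emph{level} $\ell(a)$.
\item A digraph on $A$ in which $(a,a')$ is an arc whenever $a\ne a'$ and $\ell(a)\le\ell(a')$. A pair joined by only one arc is \emph{one-way}.
\item A set $Z$ of \emph{caps}, one cap $z_{aa'}$ for each arc $(a,a')$ with $b(a,a')>\theta$. Each cap has a color, and $(a,a',z_{aa'})\in P$.
\end{itemize}
\end{dfn}

Here and below a point or cap stands for its color when it is inserted into $P$, $b$, or $\gamma$. Different points and caps may have the same color.

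Given a pool, let $\Omega$ be the disjoint union of $C$, $A$, and $Z$. Let $\nu$ be the measure on $\Omega$ that agrees with $\mu$ on $C$ and gives mass $1/t$ to each point and each cap. A triple in $\Omega^3$ is \emph{harmful} if it repeats no point and no cap, and it has a permutation $(\omega_1,\omega_2,\omega_3)\in B$ such that $(\omega_1,\omega_2)$ is open or some $\omega_i$ is a cap. Let $\cH$ be the set of harmful triples.

\begin{lemma}\label{lem:pool}
If $\tau>0$, then there are an integer $s$ with $1\le s\le2\eta t$ and a pool with $O(1)$ levels such that the following hold.
\begin{enumerate}[label=\upshape(P\arabic*)]
\item\label{P1} $|A|=q+s$ and $\sum_{a\in A}\gamma(a)\le1.1$.
\item\label{P2} There are $O(s)$ caps and one-way pairs, and $\nu^3(\cH)=O(s/t^2)$.
\item\label{P3} For each $a\in A$ we have $\sum b^*(z,z')\le\theta$, summing over all caps $z$ on $\{a,a'\}$ and $z'$ on $\{a',a''\}$ with $a,a',a''$ distinct. Moreover, three caps on the three pairs of a triple of points never form a member of $B^*$.
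\end{enumerate}
\end{lemma}

\begin{proof}
Take a Poisson process on $C\times[0,\infty)$ whose intensity is the product of $\mu$ and Lebesgue measure. Each of its points has a color and a \emph{time}. For each ordered pair of distinct points, with colors $x$ and $y$, independently insert an arc with probability $\min\{1,2-2b(x,y)\}$. If the arc is inserted and $b(x,y)>\theta$, give it a cap whose color is drawn from $\mu$ conditioned on $(x,y,z)\in P$. Thus the arc is missing with probability $b(x,y)-\rho(x,y)$. A cap appears with probability at most $\rho(x,y)/\theta$, and
\begin{equation}\label{eq:cap}
\text{a cap of color $z$ appears with probability at most }2\mu(z)\one[b(x,y)>\theta].
\end{equation}

Consider a point of color $x$ and a second point of random color. Let $f_0$, $f_+$, and $f_-$ be the probabilities that they are joined by no arc, by the outgoing arc only, and by the incoming arc only. These are functions of $x$. Put
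\[
f=f_++f_-,\qquad\varphi=f_0+f/2,\qquad\bar\varphi=\max\{\varphi,1/(3t)\}.
\]
Then $f_0+f\le\gamma\le7/t$, $\int\varphi\,d\mu=\delta-\sigma$, and $|\int f\,d\mu-\alpha|\le4\sigma$.

For a large absolute constant $J$, cut $[0,Jt)$ into $J^2$ consecutive intervals of length $t/J$. For a time $T<Jt$, let $T_0$ be the left end of its interval. For $T\ge Jt$, let $T_0=0$. In both cases put $T_1=T-T_0$. We \emph{keep} a point of color $x$ and time $T$ if
\begin{itemize}
\item it is joined by both arcs to every point with time in $[T_0,T)$,
\item it sends arcs to all points with time before $T_0$, or receives arcs from all of them, and
\item an independent coin with success probability $e^{-T(\bar\varphi(x)-\varphi(x))}$ succeeds.
\end{itemize}
These conditions refer to all earlier points, whether kept or not. Let $A$ be the set of kept points.

A kept point that forms no one-way pair with an earlier point gets level $0$. Any other kept point lies in the $j$th interval for some $j\le J^2$. It gets level $-j$ if it sends arcs to all earlier points, and level $j$ otherwise. The two points of a one-way pair lie in different intervals, so its arc goes from a lower to a strictly higher level. Hence $A$, with its arcs and caps, is a pool with $O(1)$ levels.

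\begin{claim}\label{cl:size}
$\EE|A|\ge q+\tau/200$.
\end{claim}

\begin{proof}
A point of color $x$ and time $T$ is kept with probability
\[
e^{-T(\bar\varphi-\varphi)}e^{-T_1(f_0+f)}\big(e^{-T_0(f_0+f_-)}+e^{-T_0(f_0+f_+)}-e^{-T_0(f_0+f)}\big).
\]
By convexity and the inequality $1-e^{-y}\ge ye^{-y}$, this is at least
\[
e^{-T\bar\varphi}e^{-T_1f/2}\big(2-e^{-T_0f/2}\big)\ge e^{-T\bar\varphi}\Big(1-\frac{T_1f}2+\frac{T_0f}2e^{-Tf/2}\Big).
\]
Since $\bar\varphi\ge1/(3t)$ and $\bar\varphi+f/2\le8/t$, the integral over $T$ is at least
\[
\frac1{\bar\varphi}+\frac f2\Big(\int_0^\infty T_0e^{-8T/t}\,dT-\int_0^\infty T_1e^{-T/(3t)}\,dT\Big).
\]
The bracket is $t^2$ times a function of $J$ that tends to $1/64$. Fix $J$ so that it is at least $t^2/100$. With $\varphi_0=\delta-\sigma$ we have $1/\bar\varphi\ge2/\varphi_0-\varphi/\varphi_0^2$. This follows from convexity if $\bar\varphi=\varphi$, and from \eqref{eq:tau} otherwise. Averaging over $x$ gives
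\[
\EE|A|\ge\frac1{\delta-\sigma}+\frac{(\alpha-4\sigma)t^2}{200}\ge q+\sigma q^2+\frac{(\alpha-4\sigma)t^2}{200}\ge q+\frac\tau{200}.\qedhere
\]
\end{proof}

Define the \emph{defect} of the pool by
\[
D=t\sum_{a\in A}\max\{0,\gamma(a)-\delta\}+|Z|+\#\{\text{one-way pairs}\}+t^2\nu^3(\cH).
\]
Let $N$ be the number of points and triples of points that violate \ref{P3}.

\begin{claim}\label{cl:defect}
$\EE D=O(\tau)$, $\ \EE(|A|D^2)=O(t\tau(\tau+1))$, and $\EE N=O(\tau/t)$.
\end{claim}

\begin{proof}
Add $k\le13$ points to the process, with prescribed colors, arcs, and caps among them, and let $T$ be the latest of their times. They are all kept with probability at most $e^Je^{-T/(3t)}$. This is trivial for $T<Jt$. For $T\ge Jt$, the latest point must win its coin toss and be joined by both arcs to all earlier points of the process. Now apply the Mecke formula (see \cite{LP}) and integrate over the times. For any non-negative function $G$ of the colors, arcs, and caps on $k$ points,
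\begin{equation}\label{eq:mecke}
\EE\sum_{\text{distinct }a_1,\dots,a_k\in A}G(a_1,\dots,a_k)=O(t^k)\,\EE G,
\end{equation}
where on the right the $k$ colors are independent with law $\mu$.

So we may bound expectations by counting each point with weight $t\mu$, and each arc or cap with its probability. Members of $C$ also get weight $t\mu$, so that $t^3\nu^3(\cH)$ is the weighted number of harmful triples. We expose the elements of $\Omega$ in a configuration one at a time. An element is \emph{new} if it involves no point exposed before; members of $C$ are always new. By \eqref{eq:degree}, for each color $x$ the colors $y$ with $b(x,y)>\theta$ or $b(y,x)>\theta$ have measure $O(1/t)$. With \eqref{eq:cap}, this gives the following after any bounded exposure.
\begin{enumerate}[label=(\alph*)]
\item The new elements of color $z$ have total weight $O(t\mu(z))$. The new caps have total weight $O(\tau)$.
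\item The caps of color $z$ with exactly one exposed end have total weight $O(\mu(z))$. Hence all elements that are not new have total weight $O(1)$.
\end{enumerate}

Once one element of a harmful triple is exposed, its completions have total weight $O(t)$. This follows from (a) and \eqref{eq:degree} if both remaining elements are new, and from (a) and (b) otherwise. Thus the harmful triples that involve an exposed point have weight $O(t)$. Among the others, those containing a cap have weight $O(t\tau)$, as we see by exposing the cap first. Those without a cap have weight $O(t^3\sigma)=O(t\tau)$, since the members of $B$ that begin with an open pair have measure at most $\sigma$.

In the first three summands of $D$, objects without exposed points contribute $O(\tau)$, by \eqref{eq:excess}, (a), and $\int f\,d\mu\le\alpha+4\sigma$. The remaining objects contribute $O(1)$, by \eqref{eq:degree} and (b). So a factor $D$ contributes $O(\tau)$ if nothing has been exposed, and $O(\tau+1)$ in general. A factor $|A|$ contributes $O(t)$. This proves the first two estimates.

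For the third, expose a cap $z$, with weight $O(\tau)$. Then expose a cap $z'$ sharing exactly one end with it, using (b). By \eqref{eq:degree}, the expected sum of $b^*(z,z')$ is $O(\tau/t)$, and Markov's inequality bounds the number of violating points. By \eqref{eq:cap}, a cap on the third pair completes a member of $B^*$ with probability $O(b^*(z,z'))$, which bounds the number of violating triples.
\end{proof}

Choose an absolute constant $K\ge1$ with $\EE D\le K\tau/1000$. By Claim~\ref{cl:defect} and \eqref{eq:tau}, both $\EE N$ and $\EE(|A|D^2)/(\eta t)^2$ are at most $\tau/1000$. So Claim~\ref{cl:size} yields an outcome with
\[
|A|-N-q-D/K-|A|\,\one[D>\eta t]>0.
\]
For this outcome $D\le\eta t$ and $|A|-N-q>D/K$. Put $s=\min\{|A|-N-q,\lceil\eta t\rceil\}$. Then $s\ge1$ and $D\le Ks$. Delete at most $N$ points to obtain \ref{P3}, and then further points until $q+s$ remain. Deleting points does not increase $D$, so \ref{P2} holds. Finally, $\sum_a\gamma(a)\le(q+s)\delta+D/t\le1.1$.
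\end{proof}

\section{Painting from a pool}\label{sec:paint}

We keep the assumptions of Section~\ref{sec:pool} and prove the following.

\begin{prop}\label{prop:paint}
If $\tau>0$, then $P$ paints every $t$-vertex $3$-graph $F$ with $\lc(F)\le q+1$.
\end{prop}

Identify $V(F)$ with $[t]$ so that all forward links are $(q+1)$-colorable. For $i<j$, the pair $ij$ lies in \emph{row} $i$ and \emph{column} $j$. We label every pair by an element of $\Omega$, and the colors of the labels will form the painting. A \emph{triangle} is the set of the three pairs in an edge of $F$. A \emph{cherry on $uv$} is a set $\{uw,vw\}$ with $uvw\in E(F)$.

Take a pool from Lemma~\ref{lem:pool}, and note that $\nu(\Omega)\le3$. For $\omega,\omega'\in\Omega$ put
\[
\co(\omega,\omega')=\nu\{\omega'':(\omega,\omega',\omega'')\in\cH\},\qquad\deg(\omega)=t\int\co(\omega,\omega')\,d\nu(\omega').
\]
A cherry whose pairs are labelled $\omega$ and $\omega'$ has \emph{weight} $\co(\omega,\omega')$. By \ref{P2}, for an absolute constant $K$,
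\begin{equation}\label{eq:sums}
\sum_{\omega'\in A\cup Z}\co(\omega,\omega')\le\deg(\omega)\qquad\text{and}\qquad t\int_C\deg\,d\mu+\sum_{\omega\in A\cup Z}\deg(\omega)\le Ks.
\end{equation}

A point $a$ is \emph{special} if it lies in a one-way pair, is an end of a cap, or has $\deg(a)>\theta$. The set $S$ of special points has size $O(s)$. Put $h=t-q\le\eta t$ and $r=h+|S|=O(\eta t)$.

Let $W$ be the set of colors $y$ with $\deg(y)\le10Ks/t$ that clash with at most one point of $A$ and with no special point. By \ref{P1}, \eqref{eq:degree}, and \eqref{eq:sums},
\[
\mu(W)\ge1-0.1-0.55-O(\eta)\ge1/3.
\]

The labelling has three steps. We first color the pairs that have to share a color, then place the special points, and finally distribute everything else at random. Each step uses fewer than $s/3$ spare points in any row.

\subsection{Bundles}

For each $i$ with $t-i>q+1$, properly color the forward link of $i$ with exactly $q+1$ non-empty classes. For each class with at least two vertices, call the set of pairs joining it to $i$ a \emph{bundle}. Only the first $h$ rows have bundles, and in each of them the bundles contain at most $2h$ pairs. So each vertex lies in at most $3h$ bundle pairs. No triangle has two pairs in the same bundle.

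\begin{lemma}\label{lem:bundles}
We can choose a color $y_Q\in W$ for each bundle $Q$, and \emph{release} fewer than $s/3$ pairs in each row, so that the following hold when the unreleased pairs of each $Q$ are labelled $y_Q$.
\begin{enumerate}[label=\upshape(B\arabic*)]
\item\label{B1} The colors of two bundles in the same row do not clash.
\item\label{B2} No labelled triangle is harmful.
\item\label{B3} For each pair $e$ we have $\sum\co(y_Q,y_{Q'})\le\theta$, summing over the sets $\{Q,Q'\}$ of two bundles that supply a labelled cherry on $e$.
\item\label{B4} For each vertex $u$, the labelled cherries on pairs containing $u$ have total weight at most $\sqrt\eta\,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the $y_Q$ independently from $\mu$ conditioned on $W$. In this proof we consider only cherries and triangles made of bundle pairs. The \emph{type} of a cherry is the set $T=\{Q,Q'\}$ of its two bundles. Put $\xi_T=\co(y_Q,y_{Q'})\le3$. By the definition of $W$,
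\begin{equation}\label{eq:lambda}
\EE(\xi_T\mid y_Q)\le3\deg(y_Q)/t\le\lambda,\qquad\text{where }\lambda=30Ks/t^2.
\end{equation}

There are at most $3h$ cherries on a pair $e$. Let $\cT_e$ be the set of their types, and put
\[
Y_e(x)=\sum_{T\in\cT_e}\xi_T\one[\xi_T\le x].
\]
A cherry on $e$ of type $T$ is \emph{heavy} if $Y_e(\xi_T)>\theta$. Designate in advance one pair of each cherry and of each triangle. Release the designated pairs of all heavy cherries and all harmful triangles. Then \ref{B2} holds. So does \ref{B3}, as we see by considering a remaining cherry on $e$ of largest weight.

If a cherry is heavy, then $2^{1-k}<\xi_T\le2^{2-k}$ for some $k\ge0$. So the indicator of its being heavy is at most
\begin{equation}\label{eq:heavy}
\sum_{k\ge0}2^k\xi_T\big(Y_e(2^{2-k})/\theta\big)^k,
\end{equation}
and finitely many $k$ suffice, since $C$ is finite. Expand the powers. Each resulting term corresponds to a sequence $T,T_1,\dots,T_k$ of types and depends on at most $2k+2$ variables.

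We estimate the expectations by exposing the variables of $T,T_1,\dots,T_k$ in this order. At each stage, at most $(2k+2)^2$ types have both variables exposed, and each contributes at most $2^{2-k}$. By \eqref{eq:lambda}, the other types contribute at most $3h\lambda=O(\eta^2)$ in conditional expectation. So each of the $k$ factors contributes at most
\[
\beta_k=\big(3h\lambda+(2k+2)^22^{2-k}\big)/\theta.
\]
We have $\beta_k=O(1)$ for all $k$, and $\beta_k\le1/16$ once $k$ exceeds an absolute constant. Hence the terms $g$ of \eqref{eq:heavy} satisfy
\[
\sum\|g\|\le\sum_k2^k4^{k+1}\lambda\beta_k^k=O(\lambda).
\]
Now fix a bundle $Q\notin T$. In a term that depends on $y_Q$, apply \eqref{eq:lambda} to the first $T_j$ that contains $Q$. There are $k$ choices for $j$. The same computation shows that the sum of $\|g\|$ over these terms is $O(\lambda^2)$ times the number of types in $\cT_e$ containing $Q$.

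We apply Lemma~\ref{lem:weighted} to the following sums.
\begin{itemize}
\item For any two bundles in the same row, the indicator that their colors clash.
\item For each vertex $u$, the total weight of the cherries on pairs containing $u$, divided by $\sqrt\eta\,s$.
\item For each row, $3/s$ times the sum of the expressions \eqref{eq:heavy} and of the indicators of harmful triangles, over the cherries and triangles whose designated pair lies in that row.
\end{itemize}
By \eqref{eq:degree}, the sums of the first kind put load $O(h/t)$ on each variable. Only $O(h^2)$ cherries and triangles involve a given vertex, and hence a given row or bundle. A triangle is harmful with probability at most $27\nu^3(\cH)\le\lambda$. So every sum of the second or third kind has load $O(h^2\lambda)/(\sqrt\eta\,s)$.

The same bound holds for the load on $y_Q$ from cherries and triangles that meet $Q$. The other cherries put load $O(h^3\lambda^2)/s$ on $y_Q$. Indeed, there are $O(h^2)$ choices of $e$ and a type in $\cT_e$ containing $Q$, and at most $3h$ cherries on $e$. Since $h\le\eta t$ and $s\le2\eta t$, all loads are $O(\eta)$. Lemma~\ref{lem:weighted} therefore gives \ref{B1}, \ref{B4}, and the bound on released pairs.
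\end{proof}

\subsection{Special points}

Fix the labels from Lemma~\ref{lem:bundles}. Divide the vertices larger than $t/2$ into intervals of almost equal size, one for each level, in increasing order of level. For $i\le r$, the \emph{gadget of row $i$} is given by a set $S_i\subseteq S$ and a vertex $\kappa_i(a)$ for each $a\in S_i$. We require that $\kappa_i(a)$ lies in the interval of level $\ell(a)$, and that the pair $i\kappa_i(a)$ is in no bundle. The gadget gives $i\kappa_i(a)$ the label $a$. If $\kappa_i(a)<\kappa_i(a')$ and the cap $z_{aa'}$ exists, it gives $\kappa_i(a)\kappa_i(a')$ the label $z_{aa'}$. By the choice of the intervals,
\begin{equation}\label{eq:arc}
\kappa_i(a)<\kappa_i(a')\text{ implies that $(a,a')$ is an arc.}
\end{equation}

A labelled cherry is \emph{mixed} if it contains a gadget pair but does not lie in a single gadget. To control the cherries inside one gadget, define for distinct $a,a'\in S$
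\[
\psi(a,a')=b(a,a')\one[b(a,a')\le\theta]+\sum b^*(z,z'),
\]
summing over all caps $z$ on $\{a,a''\}$ and $z'$ on $\{a'',a'\}$, where $a''$ is any third point. By \ref{P3} we have $\psi\le2\theta$. Since $b(a,a')\le\co(a,a')$ for open pairs, \eqref{eq:sums} and \ref{P3} give $\sum_{a,a'}\psi(a,a')=O(s)$. For $u<v$, let $x_i(uv)$ be the sum of $\psi(a,a')$ over all $a,a'\in S_i$ with $\kappa_i(a)=u$ and $\kappa_i(a')=v$.

\begin{lemma}\label{lem:gadgets}
There are gadgets with $|S\setminus S_i|<s/3$ for all $i\le r$ such that the following hold.
\begin{enumerate}[label=\upshape(G\arabic*)]
\item\label{G1} No pair is labelled twice, and the pairs with a given label from $S\cup Z$ form a matching.
\item\label{G2} No labelled triangle is harmful, unless it lies in a single gadget.
\item\label{G3} The mixed cherries on any pair have total weight at most $\theta$. The mixed cherries on the pairs containing any given vertex have total weight at most $\sqrt\eta\,s$.
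\item\label{G4} $\sum_ix_i(e)\le3\theta$ for every pair $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $S_i=S$, and choose all $\kappa_i(a)$ independently and uniformly among their $\Omega(t)$ permitted values. We express each requirement through sums as in Lemma~\ref{lem:weighted}, with terms depending on at most six variables. We check that each sum has load at most $1/2$, and that
\begin{equation}\label{eq:goal}
\text{the terms involving a given gadget have total expectation }O(\sqrt\eta\,s).
\end{equation}
This suffices. By \eqref{eq:goal}, fewer than $s/3$ variables of each gadget have load greater than $1/2$. Remove the corresponding points from $S_i$, discard all terms that involve them, and apply Lemma~\ref{lem:weighted}.

A point of gadget $i$ lands on a given pair of row $i$ with probability $O(1/t)$. A cap of gadget $i$ lands on a given pair with probability $O(1/t^2)$. Summing over all gadgets, a given label lands on a given pair $O(1/t)$ times in expectation, and it meets a given vertex $w>t/2$ only $O(r/t)$ times. Different gadgets are independent and can meet only in such vertices.

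For \ref{G1} we avoid the events $\kappa_i(a)=\kappa_j(a')$, for $(i,a)\ne(j,a')$, in which $i=j$, or $a=a'$, or $\{a,a'\}$ carries a cap. We also avoid the events that caps of two gadgets land on the same pair. Each event has probability $O(1/t)$. Those involving a given gadget have total probability $O(s^2/t+rs/t+rs^2/t^2)=O(\eta s)$.

For \ref{G3} we claim that the expected weight of the mixed cherries is
\begin{enumerate}[label=(\roman*)]
\item $O(s/t)$ on a given pair,
\item $O(\eta s)$ on all pairs containing a given vertex, and
\item $O(\eta s)$ for the cherries that use a given gadget $i$.
\end{enumerate}
Consider first the cherries formed by two gadgets. For two given labels, their expected number is $O(1/t)$ in (i), and $O(r/t)$ in (ii) and (iii). By \eqref{eq:sums}, the weights of all pairs of labels sum to at most $Ks$.

Next consider the cherries containing a bundle pair. Each bundle color satisfies $\sum_{\omega\in S\cup Z}\co(y_Q,\omega)=O(s/t)$. At most $6h$ bundle pairs meet a given pair, which gives $O(hs/t^2)$ in (i) and $O(hs/t)$ in (ii). In (iii), at most $3h$ bundle pairs contain $i$. Each of the at most $2h^2$ others meets a given label of the gadget with probability $O(1/t)$. This gives $O(hs/t)$, and the claim follows. We divide the sums in \ref{G3} by $\theta$ and by $\sqrt\eta\,s$, respectively. Then they have load $O(\sqrt\eta)$ and satisfy \eqref{eq:goal}.

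For \ref{G2}, by \ref{B2} we need only avoid harmful triangles that contain a gadget pair. Each such event has probability $O(1/t)$. Suppose first that two pairs of the triangle lie in one gadget and the third does not. Then the third joins two vertices larger than $t/2$, so it carries a cap of another gadget. There are at most $Kst$ harmful triples in $(A\cup Z)^3$, and for given labels and gadgets the probability is $O(1/t^2)$. The total for a given gadget is thus $O(rs/t)$.

Otherwise, the given gadget $i$ puts a label on a pair $e$, and the remaining cherry is mixed or made of bundle pairs. At most $t\co(\omega',\omega'')$ labels in $S\cup Z$ form a harmful triple with $\omega'$ and $\omega''$. Let $M(e)$ be the expected weight of all such cherries on $e$. By \ref{B4} and (ii), the total probability is
\[
O\Big(\sum_{e\ni i}M(e)+\frac1t\sum_eM(e)\Big)=O(\sqrt\eta\,s).
\]

For \ref{G4} we use, for each pair $e$, the sum $\sum_{i\ne j}x_i(e)x_j(e)/(3\theta^2)$. Since $\EE x_i(e)=O(s/t^2)$, it has load $O(r^2s^2/t^4)$. Over all $e$, the terms involving a given gadget have total expectation $O(rs^2/t^2)$. If this sum is less than $1$ and \ref{G1} holds, then $x_i(e)\le2\theta$ for all $i$. Hence $x=\sum_ix_i(e)$ satisfies $x^2<2\theta x+3\theta^2$, which gives $x<3\theta$.
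\end{proof}

\subsection{The remaining pairs}

\begin{proof}[Proof of Proposition~\ref{prop:paint}]
Fix the labels from Lemmata~\ref{lem:bundles} and~\ref{lem:gadgets}, and call the unlabelled pairs \emph{free}. For a pair $e$, let $\nu_e=\nu$ if $e$ is free, and let $\nu_e$ be the unit mass at its label otherwise. The risk of using $\omega$ in row $i$ is measured by
\[
R_i(\omega)=\frac1t\sum_{\substack{j>i\\ij\text{ free}}}\ \sum_{w:\ ijw\in E(F)}(\nu_{iw}\times\nu_{jw})\{(\omega',\omega''):(\omega,\omega',\omega'')\in\cH\}.
\]
Cherries with two free pairs contribute at most $\deg(\omega)$. By the matching property in \ref{G1}, those with one free pair and one gadget pair contribute at most $2\deg(\omega)$. Those with two gadget pairs contribute at most $\deg(\omega)$, since their labels determine $w$ and $j$. Hence
\[
R_i(\omega)\le4\deg(\omega)+R_i'(\omega),
\]
where $R_i'$ comes from the cherries containing a labelled bundle pair. By the definition of $W$, \ref{B4}, and \ref{G3},
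\[
t\int R_i'\,d\nu\le O(hs/t)+2\sqrt\eta\,s=O(\sqrt\eta\,s).
\]
Call $\omega$ \emph{safe} for row $i$ if $R_i(\omega)\le5\theta$. Then fewer than $s/3$ points of $A\setminus S$ are unsafe. By \eqref{eq:sums}, the unsafe colors have measure $O(\eta)$.

We now set up Lemma~\ref{lem:injections}. The positions are the free pairs, each row has its own slots, and a free pair receives the label of its slot. Put $p=\lfloor10^{-6}t\rfloor$, so that $r<p$.

\smallskip
\emph{Rows $i>p$.} Discard the unsafe colors. Discard also the colors that clash with a set of measure greater than $\theta/t$ outside their own class of $P_0$. By \ref{A2}, the discarded colors have measure $O(\eta)$. So at least $t-p$ classes keep half of their weight. Each such class is a slot, whose label is drawn from $\mu$ conditioned on the remaining part of the class. Inject the free pairs of the row into these slots.

\smallskip
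\emph{Rows $i\le p$.} Let $n_i$ be the number of bundles in the row. Let $A_i$ consist of the safe points of $A\setminus S$ that clash with none of their colors. Then
\[
|A_i|>q-|S|-n_i+2s/3.
\]
The number of free pairs in the row is less than $q+1-|S|-n_i+2s/3$. For $i\le r$ this follows from the bounds on the released pairs and on $|S\setminus S_i|$. For $i>r$ it follows from $t-i<q-|S|$. So the row has at most $|A_i|$ free pairs.

Call a free pair $ij$ of this row \emph{near} if $j\le2p$, and \emph{far} otherwise. There are between $p/2$ and $2p$ near pairs. They will receive random colors that stand in for points of $A_i$.

Let $W_i$ be the set of safe colors in $W$ that clash with no bundle color of the row and with no point outside $A_i$. By \eqref{eq:degree}, $\mu(W_i)\ge0.3$. For $a\in A_i$, define a measure $\mu_a$ on $W_i$ as follows. It agrees with $\mu$ on the colors that clash with $a$, agrees with $\mu/|A_i|$ on the colors that clash with no point, and vanishes elsewhere. These measures sum to the restriction of $\mu$ to $W_i$, and each has mass at most $9/t$. So at least $t/50$ of them have mass at least $1/(10t)$. Normalize these to probability measures $\zeta_a$. Then $\sum_a\zeta_a\le10t\mu$.

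Give two such points $a,a'$ the weight equal to the probability that independent samples from $\zeta_a$ and $\zeta_{a'}$ clash. By \eqref{eq:degree}, all weighted degrees are at most $70$. Partition the points into $10^4$ parts so that the total weight inside the parts is minimal. Then each point has weighted degree at most $0.007$ inside its part, and some part has at least $2p$ points. In this part choose as many points as there are near pairs. They are the slots for the near pairs, and the slot $a$ draws its label from $\zeta_a$. Inject the far pairs into the other points of $A_i$, of which there are at least $t/2$. Each of these points is a slot whose label is the point itself.

\smallskip
We avoid the following situations, each of which is a union of elementary events.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Two free pairs in one row receive clashing labels from $C$.
\item\label{E2} Two far pairs in one column receive the same point.
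\item\label{E3} A triangle containing a free pair is harmful, and its pattern lies in $B$.
\end{enumerate}
For any position or slot, the events of type \ref{E1} involving it have total probability at most $\max\{0.007,2\theta\}$. For type \ref{E2} the bound is $2p/t$.

For \ref{E3}, put $\Gamma=10^8$. An injection with $n$ slots sends one or two given positions to given slots with probability at most $2/n$ or $(2/n)^2$, respectively. For each of our injections, $2/n\le\Gamma/t$, and $2/n$ times the sum of the label distributions of its slots is at most $\Gamma\nu$. All possible labels are safe for their row. So the events involving a given slot have total probability at most $5\Gamma^3\theta$.

Now fix a position $e$. The events with another free pair have total probability at most $\Gamma^3$ times
\[
t\,\nu^3(\cH)+\frac1t\sum_{e'}\deg(\text{label of }e'),
\]
summing over the labelled pairs $e'$ that meet $e$. This is $O(s/t)=O(\eta)$ by \ref{G1}, \eqref{eq:sums}, and the definition of $W$.

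The events in which $e$ is the only free pair forbid a set of labels for $e$, and we list each forbidden label once. By \ref{B3} and \ref{G3}, bundle cherries and mixed cherries forbid a set of $\nu$-measure at most $2\theta$. A cherry inside gadget $i$ can lie on $e$ only if $e=\kappa_i(a)\kappa_i(a')$, say with $\kappa_i(a)<\kappa_i(a')$. In that case $e$ receives a label from $C$. Since $e$ carries no cap, \eqref{eq:arc} gives $b(a,a')\le\theta$. So the cherries of this gadget forbid colors of measure at most $x_i(e)$. By \ref{G4}, the forbidden labels have measure at most $5\theta$ in total. Hence the events of type \ref{E3} involving $e$ have total probability at most $6\Gamma^3\theta=0.006$.

By Lemma~\ref{lem:injections}, some labelling avoids \ref{E1}--\ref{E3}. We show that it is a painting. Let $ijk\in E(F)$ with $i<j<k$, and let $\omega_1,\omega_2,\omega_3$ be the labels of $ij$, $ik$, and $jk$. Suppose that $(\omega_1,\omega_2,\omega_3)\in B$.

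No point or cap is repeated in this triple. For special points and caps this is \ref{G1}. The other points occur only on far pairs, at most once in a row, and by \ref{E2} at most once in a column. Moreover, $ij$ and $jk$ cannot both be far.

If no label is a cap, then $(\omega_1,\omega_2)$ is open. When one of the two labels is a color, this follows from \ref{B1}, \ref{E1}, and the definitions of $W$, $W_i$, $A_i$, and $\zeta_a$. When both are points, $(\omega_1,\omega_2)$ is an arc, by \eqref{eq:arc} and because one-way pairs consist of special points. If this arc were blocked, it would carry a cap. Then both points would be special, and $\omega_3$ would be that cap.

So the triangle is harmful. By \ref{E3} and \ref{G2}, it lies in a single gadget. Its labels are therefore $(a,a',z_{aa'})$, which lies in $P$, or three caps, which contradicts \ref{P3}. Hence $P$ paints $F$.
\end{proof}

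\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Choose the constants as in Section~\ref{sec:pool}, with $c_0$ small enough for Theorem~\ref{thm:LZ}. Let $(P,\mu)$ be $F$-deficient with density at least $1-1/q$.

Suppose first that $\mu$ maximizes the density among all weightings of $P$. The Lagrange conditions give \ref{A1}, which is preserved by splitting and reversal. Since $F\subseteq K_t^{(3)}$, the palette is $K_t^{(3)}$-deficient. By Theorem~\ref{thm:LZ} we may assume \ref{A2}. Proposition~\ref{prop:paint} now gives $\tau=0$. Splitting does not affect $\tau$, so we may undo it.

Thus there is a graph $G$ on $C$, possibly with loops, such that $(x,y,z)\in P$ exactly when $xy\in E(G)$. If $G$ had a loop or a clique of order $q+1$, then $P$ would paint $F$ one forward link at a time. So it has neither. By \ref{A1}, the non-neighborhood of every vertex, including the vertex itself, has measure $\delta\le1/q$. Hence we can greedily find a clique of order $q$. It cannot be extended, so the non-neighborhoods of its vertices cover $C$. Therefore $\delta=1/q$, and these sets partition $C$. Each of them is independent, as it lies in the common neighborhood of a clique of order $q-1$. Since all non-neighborhoods have measure $1/q$, all pairs between different parts are edges. So $(P,\mu)$ is $q$-standard.

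For general $\mu$, apply this to a maximizing weighting, restricted to its support. It shows that the maximum density is $1-1/q$. So $\mu$ itself is maximizing, and the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c=c_0/2$ and $q=\lc(F)-1$. Then $(1-c_0)t\le q\le t-2$. Theorems~\ref{thm:lamaison} and~\ref{thm:tech} give $\pu(F)\le1-1/q$. The reverse inequality follows from \eqref{eq:standard}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:join}]
By Theorem~\ref{thm:main}, it suffices to show that $\lc(G\vee K_m)=m+\lc(G)$. Placing the new vertices last gives the upper bound. Conversely, take any ordering, and choose $v\in V(G)$ whose forward link in $G$ has chromatic number at least $\lc(G)$. If $v$ precedes all new vertices, its forward link in $G\vee K_m$ has chromatic number at least $m+\lc(G)$. Otherwise the first new vertex is followed by at least $m+\lc(G)$ vertices, and its forward link is complete.
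\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
Given a non-empty family $\cF$ of $t$-vertex $3$-graphs, put $q=\min_{F\in\cF}\lc(F)-1$ and $q_0=\lceil(1-2c)t\rceil<(1-c)t$. Theorems~\ref{thm:lamaison} and~\ref{thm:tech} give $\pu(\cF)\le1-1/\max\{q,q_0\}$. If $q<q_0$, this is below the range in question. Otherwise \eqref{eq:standard} gives $\pu(\cF)=1-1/q$. Each listed value is attained by $K_{q+2}^{(3)}$ together with $t-q-2$ isolated vertices.
\end{proof}

\section{Concluding remarks}

Let $\gamma^*$ be the infimum of those $x$ for which the formula of Theorem~\ref{thm:main} holds for all large $t$ and all $t$-vertex $F$ with $\lc(F)\ge xt$. We have shown that $1/3\le\gamma^*<1$, and it would be interesting to determine $\gamma^*$.

The size of $F$ may not be the right quantity to compare with $\lc(F)$. Suppose that every pair of vertices of $F$ lies in at most $\Delta$ edges, where $\Delta$ is large. Is it true that $\pu(F)\le1-1/\Delta$, however many vertices $F$ has? Cliques show that this would be best possible.

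Finally, the values of $\pu(K_5^{(3)})$ and $\pu(K_6^{(3)})$ remain open. The uniqueness statement of Theorem~\ref{thm:tech} fails for $K_6^{(3)}$, because the palette of non-monochromatic patterns on two colors is $K_6^{(3)}$-deficient and has density $3/4$ (see \cite{R}).

\end{document}
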